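\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\textnormal{\textsf{L}}}
\DeclareRobustCommand{\JJ}{\reflectbox{\LL}}
\newcommand{\cls}[1]{\textnormal{\textsc{#1}}}
\newcommand{\grl}{\cls{Grounded-}\LL}
\newcommand{\grlj}{\cls{Grounded-}\ensuremath{\{\LL,\JJ\}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Forb}{Forb}

\begin{document}

\title{On grounded $\{\LL,\JJ\}$-graphs and the limits of forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jelínek and Töpfer characterised grounded \LL-graphs by vertex orders avoiding two patterns, and
asked for a similar description when \JJ-shapes are allowed too. We extend their theorem to grounded
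$\{\LL,\JJ\}$-graphs, using an explicit list of patterns with oriented edges and at most six vertices.

We then answer their question in the negative. No class between the grounded $\{\LL,\JJ\}$-graphs and
the outer-1-string graphs is characterised by finitely many unoriented patterns, even if the vertex
order is unrelated to the representation and the vertices may be coloured. This becomes false when
outer-1-string graphs are replaced by string graphs.
\end{abstract}

\section{Introduction}

A \emph{string representation} of a graph assigns a simple plane curve, or \emph{string}, to each
vertex, so that the edges are exactly the pairs of strings that meet. As usual, two strings share
only finitely many points, and each of these is a proper crossing. In a \emph{1-string}
representation they share at most one point. A representation is \emph{outer} if it lies in a disk
and each string meets the boundary in just one of its endpoints, called its \emph{anchor}. It is
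\emph{grounded} if the same holds with the lower halfplane in place of the disk. Reading the anchors
of a grounded representation from left to right gives its \emph{induced} vertex order. We write
\cls{String}, \cls{1-String}, \cls{Outer-string} and \cls{Outer-1-string} for the corresponding graph
classes.

Jelínek and Töpfer~\cite{JT} proved that a graph has a grounded representation by \LL-shapes if and
only if some order of its vertices avoids two patterns on four vertices. They left open whether
related grounded classes have such a description, naming in particular the class in which the
mirrored shape \JJ\ is also available.

We settle this problem. Theorem~\ref{thm-oriented} in Section~\ref{sec-oriented} extends the
characterisation to both shapes, at the price of orienting the edges. Our main result,
Theorem~\ref{thm-main} in Section~\ref{sec-no}, shows that an order alone is not enough: no class
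$\cC$ with
\[
\grlj\ \subseteq\ \cC\ \subseteq\ \cls{Outer-1-string}
\]
is characterised by finitely many forbidden patterns, even vertex-coloured ones. In
Section~\ref{sec-beyond} we show that the upper class cannot be enlarged to \cls{String}, and that it
can be enlarged to \cls{1-String} for uncoloured patterns that all induced orders avoid.

We now describe the classes involved and the earlier work on them.

\emph{Grounded \LL-graphs} (\grl) are represented by grounded strings that go vertically down and then
horizontally to the right. They go back to McGuinness~\cite{McGuinness}. Chakraborty, Gajjar and
Rusu~\cite{CGR} showed that recognising them is NP-complete.

\emph{Grounded $\{\LL,\JJ\}$-graphs} (\grlj) are obtained by letting each string turn either right or
left. This class is strictly larger than \grl~\cite{JT}.

\emph{Grounded segment graphs} (\cls{Grounded-seg}) and \emph{outer segment graphs} are represented by
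straight segments. Both classes lie between \grlj\ and \cls{Outer-1-string}
\cite{Cardinal,JT,Middendorf}. Recognition of \cls{Grounded-seg} is
$\exists\mathbb{R}$-complete~\cite{Cardinal}, which rules out a finite pattern characterisation
provided that $\exists\mathbb{R}\ne\mathrm{NP}$, as noted in~\cite{JT}. Theorem~\ref{thm-main} removes
this assumption. The complexity argument says nothing about \grlj\ or \cls{Outer-1-string}, whose
recognition is in NP.

\emph{Grounded monotone string graphs} are represented by curves monotone in both coordinates, which
may cross many times. Feuilloley and Habib~\cite{FH} placed these and other grounded classes in a
hierarchy of classes defined by four-vertex patterns. The result closest to ours is due to
Feuilloley, Habib and Sorondo~\cite{FHS}, who proved that no finite set of patterns describes the
orders induced by monotone strings. Building on Pach and Tomon~\cite{PT}, they record forced
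comparisons of heights in a digraph, and construct examples in which all its cycles are long. We use
the same idea for the depths of \LL-shapes and \JJ-shapes. Our obstructions are different, and a
Ramsey argument lets us handle all vertex orders and all intermediate classes at once.

Throughout the paper, a \emph{shape} is a triple $(a,t,d)$ of reals with $a\ne t$ and $d>0$. It stands
for the polygonal curve through $(a,0)$, $(a,-d)$ and $(t,-d)$. We call $a$ its \emph{anchor}, $t$ its
\emph{tip}, $d$ its \emph{depth}, and the pair $(a,t)$ its \emph{position}. Its \emph{span} is the open
interval between $a$ and $t$. Its \emph{kind} is \LL\ if $a<t$, and \JJ\ otherwise. A finite family of
shapes is \emph{generic} if all its anchors and tips are pairwise distinct, and so are its depths. A
small perturbation makes any grounded $\{\LL,\JJ\}$-representation generic. We will constantly use the
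following fact.
\begin{equation}\label{eq-meet}
\parbox{0.82\textwidth}{Two shapes of a generic family meet if and only if the anchor of the deeper
one lies in the span of the shallower one.}
\end{equation}
We write $[n]$ for $\{1,\dotsc,n\}$.

\section{Vertex orders with oriented patterns}\label{sec-oriented}

A \emph{pattern of order $k$} is a triple $([k],C,F)$, where $C$ and $F$ are disjoint sets of pairs
from $[k]$, called \emph{compulsory} and \emph{forbidden}. A graph with a linear order $<$ on its
vertices \emph{contains} the pattern if it has vertices $x_1<\dotsb<x_k$ such that $x_ix_j$ is an edge
for all $ij\in C$ and a non-edge for all $ij\in F$. Otherwise it \emph{avoids} the pattern. The
theorem of Jelínek and Töpfer~\cite{JT} says that an order is induced by a grounded
\LL-representation exactly when it avoids
\[
P_1=([4],\{13,24\},\{12,23\})\quad\text{and}\quad P_2=([4],\{12,14,23\},\{13\}).
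\]

An \emph{oriented pattern} is defined in the same way for oriented graphs, with arcs in place of
edges. Forbidding the arc $i\to j$ puts no restriction on the arc $j\to i$. The \emph{mirror image} of
a pattern of order $k$ is obtained by renaming each vertex $i$ to $k+1-i$.

A grounded $\{\LL,\JJ\}$-representation induces an orientation as well as an order: we put $u\to v$
when the horizontal segment of $u$ crosses the vertical segment of~$v$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{ccllc}
\hline
 & order & compulsory arcs & forbidden arcs & cycle of $\prec$\\
\hline
$R_0$ & 3 & $2\to1,\ 2\to3$ & none & \\
$R_1$ & 3 & $1\to3,\ 3\to2$ & $1\to2$ & $(1,3,2)$\\
$R_2$ & 4 & $1\to3,\ 2\to4$ & $1\to2,\ 2\to3$ & $(1,3,2)$\\
$R_3$ & 4 & $1\to2,\ 1\to4,\ 2\to3$ & $1\to3$ & $(1,2,3)$\\
$R_4$ & 4 & $3\to1,\ 2\to4$ & $2\to3,\ 3\to2$ & $(2,3)$\\
$R_5$ & 4 & $1\to3,\ 4\to2$ & $1\to2,\ 4\to3$ & $(1,3,4,2)$\\
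$R_6$ & 5 & $1\to3,\ 1\to5,\ 4\to2$ & $1\to4,\ 4\to3$ & $(1,3,4)$\\
$R_7$ & 6 & $1\to3,\ 1\to5,\ 6\to2,\ 6\to4$ & $1\to4,\ 6\to3$ & $(1,3,6,4)$\\
\hline
\end{tabular}
\caption{The oriented patterns of Theorem~\ref{thm-oriented}. The last column is used in the
proof.}\label{tab-pat}
\end{table}

\begin{theorem}\label{thm-oriented}
A vertex order and an orientation of a graph $G$ are induced by a common grounded
$\{\LL,\JJ\}$-representation if and only if they avoid the patterns $R_0,\dotsc,R_7$ of
Table~\ref{tab-pat} and their mirror images. In particular, $G$ is in \grlj\ if and only if it has
such an order and orientation.
\end{theorem}

If all arcs point to the right, then only $R_2$ and $R_3$ can occur, and they turn into $P_1$
and~$P_2$. The characterisation of \grl\ is therefore a special case.

\begin{proof}
Say that $u$ \emph{covers} $v$ if there is an arc $u\to w$ such that $v=w$ or $v$ lies strictly between
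$u$ and~$w$. Say that $u$ \emph{skips} $v$ if it covers $v$ but $u\to v$ is not an arc. Write
$u\prec v$ if $u\to v$ or $v$ skips~$u$.

Suppose that the order and the orientation come from a generic representation. Then $R_0$ is avoided,
since a horizontal segment extends to one side only. By~\eqref{eq-meet}, $u\prec v$ implies that $u$ is
shallower than $v$, so $\prec$ has no directed cycle. Each of $R_1,\dotsc,R_7$ forces the cycle listed
in the table, and the mirror images behave symmetrically. Hence all the patterns are avoided.

Conversely, suppose that all the patterns are avoided. We claim that $\prec$ is acyclic. If not, let
$Z$ be a shortest directed cycle.

If $Z$ has two vertices $u<v$, then each skips the other. So there are arcs $v\to x$ and $u\to w$ with
$x<u<v<w$, and these four vertices form~$R_4$. We may thus assume that $\prec$ has no cycle of length
two. Consequently, if a vertex covers its successor on $Z$ then it sends an arc to it, and if it covers
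its predecessor then it skips it. It covers no other vertex of $Z$, since a chord in either direction
would give a shorter cycle.

Suppose that $Z$ has three vertices $p<q<r$. One of $p,r$ covers the other. By symmetry let $p$ cover
$r$, and hence also~$q$. There are two cases.
\begin{itemize}
\item Let $p\prec r\prec q\prec p$. Then $p\to r$ and $p$ skips~$q$. If $r\to q$, then $p,q,r$
form~$R_1$. Otherwise $q$ skips $r$, so $q\to s$ for some $s>r$, and $p,q,r,s$ form~$R_2$.
\item Let $p\prec q\prec r\prec p$. Then $p\to q$ and $p$ skips $r$, so $p\to s$ for some $s>r$. If
$q\to r$, then $p,q,r,s$ form~$R_3$. Otherwise $r$ skips $q$, so $r\to x$ for some $x<q$. If $x>p$,
then $p,x,q,r,s$ form~$R_6$. If $x\le p$, then $r$ covers its successor $p$. Thus $r\to p$, and
$p,q,r$ form the mirror image of~$R_1$.
\end{itemize}

Suppose finally that $Z$ has at least four vertices. Let $p$ be the leftmost one, and let $u<v$ be its
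neighbours on~$Z$. Neither of $u,v$ covers the other. So $v$ does not cover $p$, and therefore $p$
covers~$v$. It follows that $u$ is the only vertex of $Z$ between $p$ and $v$, and the second
neighbour $q$ of $u$ on $Z$ satisfies $q>v$. Since $u$ does not cover $v$, it does not cover~$q$. Hence
$q$ covers both $u$ and $v$, and $Z$ consists of the four vertices $p<u<v<q$. Neither of $p,q$ covers
the other.

If $p\prec v\prec q\prec u\prec p$, these four vertices form~$R_5$. Otherwise $p\to u$ and $q\to v$,
while $p$ skips $v$ and $q$ skips~$u$. Then there are arcs $p\to w$ and $q\to x$ with $v<w<q$ and
$p<x<u$, and $p,x,u,v,w,q$ form~$R_7$. This proves the claim.

Place the anchors in the given order, and choose distinct depths that increase along~$\prec$. As $R_0$
is avoided, all out-neighbours of a vertex $u$ lie on one side of it. We can therefore choose the tips
generically so that the span of $u$ contains exactly the anchors of the vertices covered by~$u$. If
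$u\to v$, then $u$ is shallower than $v$ and covers it, so the horizontal segment of $u$ crosses~$v$.
Conversely, if $u$ meets a deeper shape $v$, then $u$ covers $v$ and cannot skip it, so $u\to v$.
\end{proof}

A prescribed order can also be tested without guessing the orientation. Call a vertex \emph{peelable}
if it forms an interval of the order together with its neighbours, and is the first or the last vertex
of that interval. The shallowest shape of a representation is peelable, and a peelable vertex can be
added, as the shallowest shape, to any representation of the remaining ordered graph. Repeatedly
deleting peelable vertices thus decides in polynomial time whether an order is induced by a grounded
$\{\LL,\JJ\}$-representation.

In particular, every cycle of length at least four, in its natural order, is a minimal ordered graph
with no such representation. So the induced orders have no finite description by unoriented patterns.
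This does not yet tell us anything about the graph class, since cycles are representable in other
orders.

\section{Classes with no finite characterisation}\label{sec-no}

From now on, patterns are unoriented. Fix a finite set of colours. A \emph{coloured pattern} also
prescribes a colour for each of its vertices, and an occurrence in a vertex-coloured ordered graph has
to match these colours. For a set $\cF$ of coloured patterns, $\Forb(\cF)$ is the class of graphs that
have a vertex order and a vertex colouring, not necessarily proper, avoiding every member of~$\cF$.
With a single colour, this is the usual class characterised by~$\cF$.

We need two tools: a family of graphs with no outer-1-string representation, and a way to control the
unknown vertex order. We begin with the graphs.

For $n\ge2$, the \emph{ladder} $M_n$ is the ordered graph with vertices
\[
y_1<z_1<y_2<z_2<\dotsb<y_n<z_n,
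\]
edges $y_iy_{i+1}$ and $z_iz_{i+1}$ for $1\le i<n$, and edges $y_iz_i$ for $1<i<n$. Note that the
first and the last rung are missing.

To enforce an order we attach a long cycle, as in the Cycle Lemma of Cardinal et al.~\cite{Cardinal}
and its variant in~\cite{JT}. If $G$ is an ordered graph with vertices $x_1<\dotsb<x_p$, the
\emph{framed graph} $\widehat G$ is the unordered graph obtained from $G$ by adding an induced cycle
$g_0g_1\dotsm g_{4p+3}$, called the \emph{frame}, and the edges $x_jg_{4j}$ for $j\in[p]$. We always
draw the frame with the \LL-shapes
\begin{gather*}
g_i=\Bigl(10i-5,\ 10i+6,\ \frac{i}{4p+3}\Bigr)\quad\text{for }1\le i\le 4p+2,\\
g_0=(10,\ 40p+27,\ 2),\qquad g_{4p+3}=(40p+25,\ 40p+36,\ 3).
\end{gather*}
A shape for $x_j$ is \emph{standard} if its anchor is $40j$, its tip is a non-integer between $20$ and
$40p+20$, and its depth is strictly between $1$ and~$2$.

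\begin{lemma}\label{lem-frame}
Let $X$ be a set of vertices of $G$. Adding the shapes of the frame to a generic representation of
$G-X$ by standard shapes gives a generic representation of $\widehat G-X$.
\end{lemma}
\begin{proof}
The family is clearly generic. For $1\le i\le 4p+2$, the only possible anchors in the span of $g_i$ are
$10i+5$ and $10i$. The first belongs to $g_{i+1}$. The second belongs to $g_0$ if $i=1$, to $x_j$ if
$i=4j$ and $x_j\notin X$, and to no shape otherwise. All these shapes are deeper than~$g_i$. The only
frame shapes deeper than a standard shape are $g_0$ and $g_{4p+3}$, and their anchors are outside its
span. Finally, $g_0$ meets $g_{4p+3}$.
\end{proof}

Now consider any 1-string representation of $\widehat G$ in the plane, and let $s_v$ be the string
of~$v$. Let $c_i$ be the part of $s_{g_i}$ between its crossings with the two neighbouring frame
strings. Since the frame is an induced cycle, the arcs $c_i$ form a Jordan curve~$\Gamma$.

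For $x=x_j$, let $T_x$ be the union of $s_x$ and the shortest piece of $s_{g_{4j}}$ that joins $s_x$
to~$c_{4j}$. This piece may be a single point. The set $T_x$ is a topological tree meeting $\Gamma$ in a
single point $o_x\in c_{4j}$. The points $o_{x_1},\dotsc,o_{x_p}$ appear on $\Gamma$ in this cyclic
order, and $T_x\cap T_y=s_x\cap s_y$ for $x\ne y$. For an edge $xy$ of $G$, let $\gamma_{xy}$ be the
simple arc in $T_x\cup T_y$ from $o_x$ to~$o_y$. Except for its endpoints, it lies entirely inside or
entirely outside~$\Gamma$.

We will use a standard consequence of the Jordan curve theorem. Take two arcs on the same side of
$\Gamma$, with four distinct endpoints on~$\Gamma$. If the endpoints alternate, then the arcs meet. If
they do not alternate, then the arcs cannot meet in a single proper crossing.

\begin{lemma}\label{lem-sides}
If $G$ contains $M_n$ as an induced ordered subgraph, then in every 1-string representation of
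$\widehat G$ there is an index $i$ such that $\gamma_{y_iy_{i+1}}$ and $\gamma_{z_iz_{i+1}}$ lie on
opposite sides of~$\Gamma$.
\end{lemma}
\begin{proof}
Put $\alpha_i=\gamma_{y_iy_{i+1}}$ and $\beta_i=\gamma_{z_iz_{i+1}}$. For $1<i<n$, let $r_i$ be the
crossing of $s_{y_i}$ and $s_{z_i}$. As $y_i$ and $z_i$ have no common neighbour in the ladder or in
the frame, $r_i$ lies on no other string of the ladder or of the frame.

Suppose that $\alpha_i$ and $\beta_i$ are on the same side of $\Gamma$ for each $i\in[n-1]$. Their
endpoints alternate, so they meet, and they can only meet in $r_i$ or $r_{i+1}$. There are $n-1$ such
pairs of arcs but only $n-2$ points $r_i$. Hence some $r_i$ lies on all four arcs $\alpha_{i-1}$,
$\beta_{i-1}$, $\alpha_i$ and~$\beta_i$.

In particular, $\alpha_{i-1}$ and $\beta_i$ are on the same side of~$\Gamma$. Their only common point
is $r_i$, because $y_iz_i$ is the only edge between $\{y_{i-1},y_i\}$ and $\{z_i,z_{i+1}\}$. Near $r_i$
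they coincide with $s_{y_i}$ and $s_{z_i}$, so they cross properly. But $y_{i-1}<y_i<z_i<z_{i+1}$, so
their endpoints do not alternate. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-ladder}
For every $n\ge2$, the graph $\widehat{M_n}$ is not in \cls{Outer-1-string}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-sides}, it suffices to show that in an outer-1-string representation every arc
$\gamma=\gamma_{x_jx_l}$, where $j<l$, lies inside~$\Gamma$. The strings of $g_2$ and $g_{4j+2}$ are
disjoint from each other and from $T_{x_j}\cup T_{x_l}$. Follow each of them from its anchor until it
first reaches $\Gamma$, and connect the two anchors outside the disk. We obtain an arc outside $\Gamma$
that is disjoint from $\gamma$ and has its endpoints in $c_2$ and $c_{4j+2}$. These endpoints alternate
with those of $\gamma$, so $\gamma$ cannot lie outside~$\Gamma$.
\end{proof}

We turn to the unknown order. The next lemma makes it depend on the representation in a uniform way.
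Such a use of Ramsey's theorem is well established; see Fishburn and Graham~\cite{FG} for orders on
grids, and Bodirsky and Pinsker~\cite{BP} for a general form. We need the product Ramsey
theorem~\cite{GRS}: given $r$, $s$, $m$ and a finite number of labels, if $N$ is large enough then every
labelling of $\binom{[N]}{r}\times\binom{[N]}{s}$ is constant on $\binom{A}{r}\times\binom{D}{s}$ for
some $m$-element sets $A,D\subseteq[N]$.

The \emph{type} of a generic ordered pair of shapes $\sigma=(a,t,d)$, $\sigma'=(a',t',d')$ records the
relative order of $a,t,a',t'$ and the relative order of $d,d'$. A \emph{rule} consists of a set of
types and of a colour for each of the two kinds of shapes. Given a rule, we write $\sigma\lhd\sigma'$
if the type of $(\sigma,\sigma')$ belongs to its set. The rule is \emph{good} for a generic family if
$\lhd$ is a linear order on the family, and the intersection graph, ordered by $\lhd$ and coloured
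according to kind, avoids~$\cF$.

\begin{lemma}\label{lem-rule}
If $\grlj\subseteq\Forb(\cF)$, then some rule is good for all generic families.
\end{lemma}
\begin{proof}
There are finitely many rules, so it is enough to find, for each $n\ge2$, a rule good for all generic
families of at most $n$ shapes.

Let $N$ be large, and let $U$ be the set of all shapes with $a,t,d\in[N]$. Change every coordinate of
every shape by less than $1/2$ so as to get a generic family. Its intersection graph has an order and
a colouring that avoid $\cF$, and we transfer both to~$U$. The perturbation preserves strict
inequalities between coordinates. By~\eqref{eq-meet}, it therefore preserves the intersection graph of
each generic subfamily of~$U$. So each such subfamily, with the inherited order and colouring,
avoids~$\cF$.

Given $X\in\binom{[N]}{4}$ and $Y\in\binom{[N]}{2}$, each type is realised by exactly one ordered pair
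of shapes whose anchors and tips form $X$ and whose depths form~$Y$. Label $(X,Y)$ by the set of types
for which this pair is increasing in the order on~$U$. Similarly, label $(\{a,t\},\{d\})$, where $a<t$,
by the ordered pair of the colours of $(a,t,d)$ and $(t,a,d)$. Two applications of the product Ramsey
theorem give sets $A$ and $D$ of size $2n$ on which both labellings are constant.

The two constant values define a rule that is good for all generic families with anchors and tips in
$A$ and depths in~$D$. Any generic family of at most $n$ shapes can be moved to such a family without
changing the types of its pairs, and hence without changing its kinds or its intersection graph. The
rule is thus good for it too.
\end{proof}

\begin{lemma}\label{lem-dich}
A rule that is good for all generic families has one of these properties:
\begin{itemize}
\item[(a)] whether $\sigma\lhd\sigma'$ depends only on the positions of $\sigma$ and $\sigma'$;
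\item[(b)] on the shapes of one of the two kinds, $\lhd$ always follows increasing depth or always
follows decreasing depth.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (a) fails. Then there is a relative order $\omega$ of $a,t,a',t'$ for which the truth of
$(a,t,d)\lhd(a',t',d')$ depends on the depths. Assume that it holds exactly when $d<d'$. The other case
is symmetric and leads to decreasing depth. The order $\omega$ determines the kind of the first shape.
Let $\Omega$ be the open halfplane of all positions of this kind.

For each $\pi\in\Omega$, choose a position $\pi'$ such that the coordinates of $\pi$ and $\pi'$ are
ordered according to~$\omega$. This remains so when $\pi$ varies in a small open disk
$B_\pi\subseteq\Omega$ around it. Let $\sigma,\tau$ be a generic pair with positions in $B_\pi$, where
$\sigma$ is the shallower shape. Let $\rho$ have position $\pi'$ and a depth strictly between theirs.
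The three shapes form a generic family in which $\sigma\lhd\rho$ holds and $\tau\lhd\rho$ fails. Hence
$\sigma\lhd\tau$.

Now let $\sigma,\tau$ be any generic pair with positions in $\Omega$, again with $\sigma$ shallower.
The segment joining their positions is compact and is covered by the disks $B_\pi$. So there is a
sequence of shapes $\sigma=\sigma_0,\sigma_1,\dotsc,\sigma_l=\tau$ of increasing depth in which every
two consecutive positions lie in a common disk. After a small perturbation of its inner terms, the
sequence is generic. Then $\sigma_0\lhd\sigma_1\lhd\dotsb\lhd\sigma_l$, and (b) follows by
transitivity.
\end{proof}

\begin{theorem}\label{thm-main}
If $\cF$ is a finite set of coloured patterns and $\Forb(\cF)$ contains \grlj, then $\Forb(\cF)$
contains a graph that is not in \cls{Outer-1-string}. Hence no class $\cC$ with
\[
\grlj\subseteq\cC\subseteq\cls{Outer-1-string}
\]
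is characterised by finitely many forbidden patterns, with or without colours.
\end{theorem}
\begin{proof}
Let $k\ge1$ be an upper bound on the order of the patterns in $\cF$, and take a rule from
Lemma~\ref{lem-rule}. We construct an ordered, coloured graph $H$ outside \cls{Outer-1-string} with the
following property: every set of at most $k$ vertices induces a subgraph that has a generic
representation on which the rule reproduces the order and the colours of~$H$. No such set contains a
pattern from $\cF$, and so $H\in\Forb(\cF)$. We treat the two cases of Lemma~\ref{lem-dich} in turn.

\emph{Case (a).} Let $n=k+1$ and $H=\widehat{M_n}$. The frame has its usual positions. Give each vertex
$v$ of the ladder its standard anchor $a(v)$, and define the tips by
\begin{align*}
t(y_i)&=a(y_{i+1})+\tfrac12\quad\text{for }i<n, & t(y_n)&=a(y_n)+\tfrac14,\\
t(z_i)&=a(z_{i-1})-\tfrac12\quad\text{for }i>1, & t(z_1)&=a(z_1)-\tfrac14.
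\end{align*}
Every vertex of $H$ now has a position. For any choice of distinct depths, the rule gives a linear
order and a colouring of these vertices. By (a), they do not depend on the choice. We equip $H$ with
this order and colouring.

Among the anchors of the ladder, the span of $y_i$ with $i<n$ contains exactly those of $z_i$ and
$y_{i+1}$. The span of $z_i$ with $i>1$ contains exactly those of $y_i$ and $z_{i-1}$. The spans of
$y_n$ and $z_1$ contain none. By~\eqref{eq-meet}, we get the following.
\begin{itemize}
\item For $1<i<n$, the shapes $y_i$ and $z_i$ meet whatever their depths are.
\item The shapes $y_i$ and $y_{i+1}$ meet when $y_i$ is the shallower one. The shapes $z_i$ and
$z_{i-1}$ meet when $z_i$ is the shallower one.
\item The shapes $y_n$ and $z_n$ are disjoint when $y_n$ is the shallower one. The shapes $z_1$ and
$y_1$ are disjoint when $z_1$ is the shallower one.
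\item All other pairs of ladder shapes are disjoint.
\end{itemize}
So all pairs are represented correctly as long as each vertex is shallower than its successor in the
cyclic sequence
\[
y_1,\ y_2,\ \dotsc,\ y_n,\ z_n,\ z_{n-1},\ \dotsc,\ z_1 .
\]
A set of at most $k$ vertices misses some vertex $v$ of the ladder. Start just after $v$, and assign
increasing depths between $1$ and $2$ along the cyclic sequence. This represents $M_n-v$ by standard
shapes. Lemma~\ref{lem-frame} then gives a generic representation of $H-v$ with the prescribed
positions, as required. By Lemma~\ref{lem-ladder}, $H$ is not in \cls{Outer-1-string}.

\emph{Case (b).} We may assume that $\lhd$ orders \LL-shapes by increasing depth. For \JJ-shapes
reflect the representations below, and for decreasing depth reverse the order of~$H$.

Obtain $H$ from $K_5$ by replacing each edge $uw$ with a path $u\,v_1\dotsm v_{k+1}\,w$. Since $H$
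arises by subdividing every edge of a nonplanar graph, it is not even a string
graph~\cite{EET,Sinden}. Order $H$ so that the inner vertices of each path form an interval
$v_1<\dotsb<v_{k+1}$, called a \emph{block}, and the five original vertices come after all ten blocks.
Give every vertex the colour that the rule assigns to \LL-shapes.

A set of at most $k$ vertices misses a vertex of each block. It thus suffices to delete one arbitrary
vertex from each block, and to represent the rest by \LL-shapes whose depths increase along the order.
Start with five disjoint \LL-shapes of increasing depth for the original vertices. Then add the blocks
from the last to the first, each of them shallower than everything drawn before.

Consider the block of the edge $uw$, from which $v_j$ has been deleted. Let the depths increase with
the index. Take two disjoint short intervals of the grounding line, around the anchors of $u$ and $w$,
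that contain no other anchor or tip drawn so far. In each of them use a local coordinate, increasing
from left to right and ranging over $[-2,k+4]$, so that $u$ is anchored at $0$ in its interval and $w$
at $k+2$ in its interval.
\begin{itemize}
\item Draw $v_1,\dotsc,v_{j-1}$ in the interval of $u$. Anchor $v_1$ at $-1$, and $v_i$ at $i$ for
$i\ge2$.
\item Draw $v_{j+1},\dotsc,v_{k+1}$ in the interval of $w$. Anchor $v_i$ at~$i$.
\end{itemize}
In both cases, put the tip of $v_i$ at $i+\frac32$. The span of $v_i$ contains the anchor of $v_{i+1}$
if that vertex is present, the anchor of $u$ if $i=1$, and the anchor of $w$ if $i=k+1$. It contains no
other anchor drawn so far. All these anchors belong to deeper shapes, so by~\eqref{eq-meet} we have
added exactly the required edges. The resulting family is generic, which completes the proof.
\end{proof}

The theorem applies in particular to \grlj, to \cls{Grounded-seg}, to outer segment graphs and to
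\cls{Outer-1-string}. Its lower class cannot be replaced by \grl, by the result of~\cite{JT}.

\section{Beyond outer-1-string graphs}\label{sec-beyond}

It is natural to ask whether the upper class in Theorem~\ref{thm-main} can be enlarged to \cls{String}.
It cannot. For patterns that are avoided by all induced orders, the change occurs between
\cls{1-String} and \cls{String}. In this section patterns are uncoloured. We call a set of patterns
\emph{valid} if it is avoided by every order induced by a grounded $\{\LL,\JJ\}$-representation.

The second part of the next theorem is modelled on the result of Feuilloley and Habib~\cite{FH}
(see also~\cite{FHS}) that ordered graphs avoiding $P_1$ have grounded string representations. We carry
out a construction of this sort on both sides of the grounding line.

\begin{theorem}\label{thm-beyond}
Valid sets of patterns have the following properties.
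\begin{itemize}
\item[(i)] If $\cF$ is finite and valid, then $\Forb(\cF)$ contains a graph that is not in
\cls{1-String}.
\item[(ii)] The set $\mathcal{Q}$ consisting of the three patterns
\begin{align*}
Q_1&=([5],\{13,24,35\},\{12,23,34,45\}),\\
Q_2&=([6],\{13,25,46\},\{12,23,45,56\}),\\
Q_3&=([6],\{14,25,36\},\{12,24,35,56\})
\end{align*}
is valid, and $\grlj\subseteq\Forb(\mathcal{Q})\subseteq\cls{String}$.
\end{itemize}
\end{theorem}
\begin{proof}
For part (i), let $k\ge1$ bound the order of the patterns, and put $n=k+1$ and $m=2^{n-1}+1$. Let $G$
have the vertex set $[n]\times[m]$, ordered lexicographically. We say that $(i,j)$ lies in column $i$
and row~$j$. Join $(i,j)$ to $(i+1,j)$ whenever $i<n$, and make each column except the first and the
last a clique. Any two rows induce a copy of the ordered graph~$M_n$.

Suppose that $\widehat G$ has a 1-string representation. For each row, record on which side of $\Gamma$
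the arc of each of its $n-1$ edges lies. Two rows have the same record, contrary to
Lemma~\ref{lem-sides}. So $\widehat G$ is not in \cls{1-String}.

Order $\widehat G$ according to the standard anchors and the anchors of the frame. A set of at most $k$
vertices misses some column~$c$. We represent $G$ without this column by standard shapes.

For $i>c$, let $(i,j)$ be an \LL-shape. If $i<n$, its span contains, among the anchors of $G$, exactly
those after its own up to and including that of $(i+1,j)$. If $i=n$, it contains none. Let the depths
increase with the lexicographic order of the reversed pairs $(j,i)$. For $i<n$, the deeper shapes
anchored in the span of $(i,j)$ are then $(i,j')$ for $j'>j$, and $(i+1,j)$. This is as required, since
$i>c\ge1$. The columns $i<c$ are drawn symmetrically with \JJ-shapes, using the order-reversing
automorphism $(i,j)\mapsto(n+1-i,m+1-j)$. The two parts extend away from each other, so they are
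disjoint.

By Lemma~\ref{lem-frame}, the order on $\widehat G$ without column $c$ is induced by a grounded
$\{\LL,\JJ\}$-representation. As $\cF$ is valid, we conclude that $\widehat G\in\Forb(\cF)$.

For part (ii), consider an edge $uw$ of an ordered graph, with $u<w$. Call it \emph{left-blocked} if
there is an edge $xv$ such that $x<u<v<w$ and $u$ is adjacent to neither $x$ nor~$v$. Call it
\emph{right-blocked} if there is an edge $v'x'$ such that $u<v'<w<x'$ and $w$ is adjacent to neither
$v'$ nor~$x'$. The patterns $Q_1$, $Q_2$ and $Q_3$ describe an edge that is blocked in both ways, with
$v=v'$, $v<v'$ and $v>v'$, respectively. Avoiding $\mathcal{Q}$ therefore means having no such edge.

Take an edge $uw$, with $u<w$, of a generic representation, and suppose that $u$ is shallower than~$w$.
Assume that $xv$ left-blocks it. The span of $u$ contains the anchor of its non-neighbour $v$, so $v$ is
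shallower than~$u$. The shallower of $x$ and $v$ is then shallower than $u$, and its span contains the
anchor of~$u$. So it meets $u$, a contradiction. Symmetrically, $uw$ is not right-blocked if $w$ is the
shallower shape. Hence $\mathcal{Q}$ is valid.

Now let $([n],E)$ be a graph that avoids $\mathcal{Q}$ in the natural order. For a vertex $u$, let
$r(u)$ be the largest $w>u$ such that $uw$ is an edge that is not left-blocked. If there is none, let
$r(u)=u$. For integers $w$ with $u\le w\le r(u)$, put
\[
h_u(w)=\begin{cases}
n & \text{if } w=u,\\
w-u & \text{if } uw\in E,\\
n+w-u & \text{otherwise,}
\end{cases}
\]
and extend $h_u$ linearly between consecutive integers. The \emph{lower curve} of $u$ consists of the
vertical segment from $(u,0)$ to $(u,-n)$, followed by the graph of $-h_u$.

If $uw$, with $u<w$, is an edge that is not left-blocked, then $w\le r(u)$ and $0<h_u(w)<n$. So the
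lower curve of $u$ meets the vertical segment of~$w$.

Next let $u<v$ be non-adjacent. We claim that $h_u(w)>h_v(w)$ for every integer $w$ at which both
functions are defined. For $w=v$ we have $h_u(v)=n+v-u>n=h_v(v)$. For $w>v$, the inequality can fail only
if $uw\in E$ and $vw\notin E$. In that case $w\ne r(v)$, so $u<v<w<r(v)$. But then $uw$ left-blocks the
edge between $v$ and $r(v)$, contrary to the choice of $r(v)$. This proves the claim. By linearity,
$h_u>h_v$ wherever both are defined, and the lower curves of $u$ and $v$ are disjoint.

The same construction with left and right exchanged, drawn above the $x$-axis, gives an \emph{upper
curve} starting at each point $(u,0)$. Upper curves of non-adjacent vertices are disjoint, and the upper
curves of the ends of an edge meet unless the edge is right-blocked. Join the two curves of each vertex
into one polygonal curve. Since no edge is blocked in both ways, two of these curves meet exactly when
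their vertices are adjacent. Turning any contacts into proper crossings locally yields a string
representation.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm-oriented} and~\ref{thm-main} show what a finite description of \grlj\ requires. A
vertex order together with one bit on each edge is sufficient. A vertex order together with any bounded
number of bits on each vertex is not.

We have not determined how far the upper class in Theorem~\ref{thm-main} can be enlarged. The theorem
holds for \cls{Outer-1-string} and fails for \cls{String}, which leaves two natural cases. Is some class
between \grlj\ and \cls{Outer-string} characterised by finitely many patterns? Is there such a class
between \grlj\ and \cls{1-String}? By Theorem~\ref{thm-beyond}(i), a positive answer to the second
question would have to use colours, or to reject some of the induced orders.

\end{document}
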